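\documentclass[oneside,english]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\De}{\Delta}
\newcommand{\na}{\nabla}
\newcommand{\s}{\sigma}
\newcommand{\ep}{\epsilon}
\newcommand{\les}{\lesssim}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\jp}[1]{\langle#1\rangle}
\newcommand{\ol}[1]{\overline{#1}}

\title[A short proof of global well-posedness on $\T^d$]{A short proof of global well-posedness for the energy-critical nonlinear Schr\"odinger equation on $\T^d$}
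\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kwak proved that the energy-critical nonlinear Schr\"odinger equation on a rectangular torus is globally well-posed, for all data in the defocusing case ($d\ge3$) and below the ground state in the focusing case ($d\ge4$). We give a simpler proof of both results. A direct estimate shows that the usual spacetime Lebesgue norm controls the solution in every dimension, so concentration follows from a refined Strichartz inequality. A double counting argument then selects one sequence of rescalings whose limit contradicts scattering on $\R^d$. The same estimate also gives the local theory.
\end{abstract}

\maketitle

\section{Introduction}

We study the energy-critical nonlinear Schr\"odinger equation
\begin{equation}\label{eq:NLS}\tag{NLS}
iu_t+\De u=\pm|u|^au=:\cN(u),\qquad u(0)=u_0\in H^1(\T^d),\qquad a=\frac4{d-2},
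\end{equation}
where $d\ge3$ and $\T^d=\R^d/(\theta_1\Z\times\cdots\times\theta_d\Z)$ has arbitrary side lengths. The upper sign is defocusing and the lower one is focusing. With $2^*=\frac{2d}{d-2}$, the energy is
\[
E(u)=\int\frac12|\na u|^2\pm\frac1{2^*}|u|^{2^*}\,dx.
\]
A \emph{solution} is a function in $C^0H^1$ that satisfies Duhamel's formula and lies, locally in time, in the space $Y^1$ recalled in Section \ref{subsec:spaces}. The local theory is due to Herr, Tataru and Tzvetkov, to Killip and Vi\c{s}an, and, for $d\ge5$, to Kwak and Kwon.

\begin{prop}[\cite{HTT,KV16,KK}]\label{prop:LWP}
Each $u_0\in H^1(\T^d)$ has a neighborhood whose elements launch solutions on a common interval $[-T,T]$. Solutions are unique, depend continuously on the data in $C^0([-T,T];H^1)$, and conserve the $L^2$ norm and the energy.
\end{prop}

Our purpose is to give a simpler proof of the following two theorems of Kwak \cite{Kwak}.

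\begin{thm}\label{thm:defoc}
Let $d\ge3$. For the defocusing sign and every $u_0\in H^1(\T^d)$, the solution to \eqref{eq:NLS} exists for all $t\in\R$.
\end{thm}

The focusing statement involves the ground state $W(x)=(1+\frac{|x|^2}{d(d-2)})^{-\frac{d-2}2}$ on $\R^d$. Let $c_0$ be the least constant for which
\begin{equation}\label{eq:Sob}
\norm f_{L^{2^*}(\T^d)}\le\frac{\norm W_{L^{2^*}}}{\norm{\na W}_{L^2}}\norm f_*,\qquad\text{where }\norm f_*^2:=\norm{\na f}_{L^2}^2+c_0\norm f_{L^2}^2,
\end{equation}
holds on $H^1(\T^d)$. It is finite by \cite{HV}, and constant functions show that it is positive. As in Yue \cite{Yue}, put $E_{c_0}(f)=E(f)+\frac{c_0}2\norm f_{L^2}^2$.

\begin{thm}\label{thm:foc}
Let $d\ge4$. For the focusing sign and every $u_0\in H^1(\T^d)$ with
\[
\norm{u_0}_*<\norm{\na W}_{L^2}\quad\text{and}\quad E_{c_0}(u_0)<E(W),
\]
the solution to \eqref{eq:NLS} exists for all $t\in\R$.
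\end{thm}

Iterating Proposition \ref{prop:LWP} along a compact piece of the orbit gives continuous dependence on every bounded time interval. Thus both theorems are statements of global well-posedness.

\begin{rem}
The restriction $d\ge4$ enters only through the Euclidean scattering theorem. Su and Zhao \cite{SZ} treat the focusing problem on $\R^3$ in a recent preprint, and Chen and Wang \cite{CW} deduce the corresponding result on the standard $\T^3$. Granting \cite{SZ}, the proof below applies to every rectangular $\T^3$.
\end{rem}

On $\R^d$, large-data scattering was first proved for radial data, by Bourgain \cite{B99} in the defocusing case and by Kenig and Merle \cite{KM} in the focusing case. General data were treated in \cite{CKSTT,RV,Visan} and \cite{KV10,Dodson}. Ionescu and Pausader \cite{IP} transferred the Euclidean theory to $\T^3$ by means of profile decomposition and stability theory. Strunk \cite{Strunk} extended this to rectangular tori, and Yue \cite{Yue} to $\T^4$.

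For $d\ge5$ the nonlinearity is not a polynomial, and Kwak \cite{Kwak} replaced perturbation theory by weak limits. He works in a variant of the spaces $Z^s$ of \cite{KK}, which are built from time Besov norms of Galilean translates. There an inverse inequality is available only at one frequency at a time, and a separate compactness argument shows that the nonlinear flow concentrates. He then extracts infinitely many Euclidean limits, takes a further limit of these, and evaluates a triple limit in two ways.

We keep the principle of \cite{Kwak}: a concentration of the solution must be visible in an earlier free evolution, and a free evolution has finite Strichartz norm. Two changes shorten the argument. Let $q=\frac{2(d+2)}{d-2}$.

\medskip
(1) \emph{The $L^q_{t,x}$ norm controls the solution.} The function $\na u$ solves a linear equation with potentials of size $|u|^a$. We measure their regularity by finite differences and obtain
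\[
\norm{\cN(u)}_{(Y^{-1})'}\les\norm u_{L^q_{t,x}}^{3a/4}\norm u_{Y^1}^{1+a/4}.
\]
Hence the $L^q$ norm diverges at a blow-up time, and a pointwise inequality yields concentration. The spaces $Z^s$, their inverse theorem and the nonlinear inverse theorem are not needed.

\medskip
(2) \emph{Double counting reduces the proof to one Euclidean solution.} Cut the lifespan into intervals $I_j=[T_j,T_{j+1})$ of equal $L^q$ norm. Let $\alpha_{n,j}$ be the integral of $|e^{i(t-T_n)\De}u(T_n)|^q$ over $I_j\times\T^d$. The sums $\sum_{j\ge n}\alpha_{n,j}$ are bounded, so the sums $\sum_{n\le j}\alpha_{n,j}$ are bounded along a subsequence of $j$. We rescale around a concentration point in these $I_j$. The limit is a nonzero Euclidean solution, and scattering gives a positive lower bound for $\liminf_j\alpha_{j-k,j}$ that does not depend on $k$. This is a contradiction. No second limit is taken, and no uniform bound for Euclidean solutions is used.

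\medskip
Several tools are adapted from earlier work. Proposition \ref{prop:pot} is a version of the bilinear estimate of Kwak and Kwon \cite{KK}. We prove it with the thin frequency slabs of \cite{HTT} and the modulation cutoffs of \cite{HHK}. Lemma \ref{lem:tail} corresponds to the periodic weak scattering lemma of \cite{Kwak}, and it rests on the extinction phenomenon of \cite{IP}. Discarding the intervals on which a fixed free evolution is large goes back to \cite{B99,Tao}; here we average over the starting time as well.

Apart from textbook facts, we take four results from the literature: the periodic Strichartz estimate, the embedding $V^2\subset U^\rho$, the inequality \eqref{eq:Sob}, and scattering on $\R^d$. No lemma of \cite{Kwak} or \cite{KK} is assumed.

Section \ref{sec:prelim} contains preliminaries and Section \ref{sec:frames} treats limits of rescaled solutions. Section \ref{sec:nonlinear} carries out (1), and Section \ref{sec:GWP} carries out (2). Appendix \ref{app} derives Proposition \ref{prop:LWP} from the same estimates.

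\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}

Implicit constants may depend on $d$, on the torus and on fixed exponents. Let $\Gamma$ be the frequency lattice of $\T^d$, and let $\Pi_S$ be the sharp Fourier projection to a set $S$.

Fix an even $\psi\in C_c^\infty((-2,2))$ with $0\le\psi\le1$ and $\psi=1$ on $[-1,1]$, and put $\Psi(\xi)=\psi(|\xi|)-\psi(2|\xi|)$. For $N\in2^\N=\{1,2,4,\dots\}$, the operator $P_{\le N}$ has symbol $\psi(|\xi|/N)$. We set $P_1=P_{\le1}$, and for $N\ge2$ the operator $P_N$ has symbol $\Psi(\xi/N)$. We write $u_N=P_Nu$. On $\R^d$, the operator $\dot P_K$ has symbol $\Psi(\xi/K)$ for every $K\in2^\Z$, and $\dot H^1=\{f\in L^{2^*}:\na f\in L^2\}$.

A \emph{short interval} is an interval $I=[t_0,t_1)$ with $|I|\le1$. Functions on $I\times\T^d$ are extended by zero to $\R\times\T^d$. We write $\norm\cdot_\rho$ for the norm of $L^\rho(\R\times\T^d)$, and $L^\rho(I)$ for $L^\rho(I\times\T^d)$. The symbol $z^*$ stands for either $z$ or $\ol z$. Throughout,
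\[
q=\frac{2(d+2)}{d-2}=2(1+a),\qquad\s_\rho=\frac d2-\frac{d+2}\rho.
\]

\subsection{Function spaces}\label{subsec:spaces}

For a function $g$ on $\R$, let $\norm g_{V^2}^2$ be the supremum of $\sum_k|g(t_k)-g(t_{k-1})|^2$ over finite increasing sequences. For a short interval $I$, the space $Y^s(I)$ of \cite{HTT} consists of the functions on $I\times\T^d$ with right-continuous Fourier coefficients and
\[
\norm u_{Y^s(I)}^2=\sum_{\xi\in\Gamma}\jp\xi^{2s}\norm{e^{it|\xi|^2}\widehat u(t,\xi)}_{V^2}^2<\infty.
\]
We omit $I$ when it is clear. The following facts are immediate from the definition. The squared norm is additive over disjoint frequency sets. Bounded Fourier multipliers and restrictions to short subintervals are bounded operators. The norm is lower semicontinuous under pointwise convergence of the Fourier coefficients. It controls both $\norm u_{L^\infty H^s}$ and the $2$-variation of $e^{-it\De}u(t)$ in $H^s$. Finally, $\norm{e^{it\De}f}_{Y^s(I)}\sim\norm f_{H^s}$.

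For $f\in L^1(I)$, let $\norm f_{(Y^{-s})'}$ be the supremum of $|\int f\ol w\,dxdt|$ over those $w$ in the unit ball of $Y^{-s}(I)$ that have finitely many frequencies. Then
\begin{equation}\label{eq:dual}
\norm f_{(Y^0)'}\les\norm f_{L^1L^2},\qquad\norm f_{(Y^{-1})'}\les\norm f_{(Y^0)'}+\norm{\na f}_{(Y^0)'}.
\end{equation}
The Duhamel integral $K^+f(t)=-i\int_{t_0}^te^{i(t-t')\De}f(t')\,dt'$ satisfies the estimate of \cite{HTT},
\begin{equation}\label{eq:Duh}
\norm{K^+f}_{Y^s(I)}\les\norm f_{(Y^{-s})'}.
\end{equation}
To see this for $s=0$, choose a partition $\{t_k^\xi\}_k$ of $I$ for each of finitely many $\xi$. Let $c_{k,\xi}$ be the integral of $e^{it|\xi|^2}\widehat f(t,\xi)$ over $[t_{k-1}^\xi,t_k^\xi)$. The function $w=\sum c_{k,\xi}\chi_{[t_{k-1}^\xi,t_k^\xi)}(t)e^{i(x\cdot\xi-t|\xi|^2)}$ satisfies $\norm w_{Y^0}^2\les\sum|c_{k,\xi}|^2\sim\int f\ol w$, which gives \eqref{eq:Duh}. For other $s$, apply $\jp\na^s$.

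\subsection{Strichartz and kernel estimates}

We use the scale-invariant Strichartz estimate of \cite{B93,BD} and \cite[Theorem 1.1]{KV16}: on any rectangular torus,
\begin{equation}\label{eq:free}
\norm{e^{it\De}P_{\le N}f}_{L^\rho([0,1]\times\T^d)}\les N^{\s_\rho}\norm f_{L^2}\qquad\text{for }\rho>\frac{2(d+2)}d.
\end{equation}
Define $U_hf(t)=e^{ih\De}f(t-h)$. This is an isometry from $Y^0(I)$ to $Y^0(I+h)$.

\begin{lem}\label{lem:Str}
Let $\frac{2(d+2)}d<\rho<\infty$. There is $\gamma=\gamma(\rho)\in(0,1)$ such that every $f\in Y^0(I)$ with frequencies in a cube of side $R\ge1$ satisfies
\begin{align}
\norm f_\rho&\les R^{\s_\rho}\norm f_{Y^0},\label{eq:S1}\\
\norm f_\rho&\les R^{\s_\rho}\norm f_{Y^0}^{1-\gamma}\big(R^{-d/2}\norm f_\infty\big)^\gamma,\label{eq:S2}\\
\norm{U_hf-f}_\rho&\les R^{\s_\rho}(R^2|h|)^{1/\rho}\norm f_{Y^0}.\label{eq:S3}
\end{align}
\end{lem}

\begin{proof}
For free evolutions, \eqref{eq:S1} follows from \eqref{eq:free} by Galilean invariance. The embedding $V^2\subset U^\rho$ \cite[Corollary 2.6]{HHK} writes $e^{-it\De}f(t)$ as $\sum_n\lambda_nb_n(t)$ with $\sum|\lambda_n|\les\norm f_{Y^0}$. Here each $b_n$ is a step function whose values $\phi_k$ satisfy $\sum_k\norm{\phi_k}_{L^2}^\rho\le1$. Applying the free estimate on each step proves \eqref{eq:S1}.

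For \eqref{eq:S2}, interpolate between $L^\infty$ and \eqref{eq:S1} with a smaller exponent. For \eqref{eq:S3}, note that
\[
\int_\R|g(t-h)-g(t)|^2dt=\int_0^{|h|}\sum_{k\in\Z}|g(t+(k-1)h)-g(t+kh)|^2dt\le|h|\norm g_{V^2}^2.
\]
Thus $\norm{U_hf-f}_2\les|h|^{1/2}\norm f_{Y^0}$. Now interpolate with Bernstein's inequality $\norm{U_hf-f}_\infty\les R^{d/2}\norm f_{Y^0}$.
\end{proof}

For short times the periodic kernel can be bounded without any arithmetic.

\begin{lem}\label{lem:kernel}
If $\phi\in C_c^\infty(\R^d)$ and $N^2|t|\ge1$, then
\[
N^{-d}\Big|\sum_{\xi\in\Gamma}\phi(\xi/N)e^{i(x\cdot\xi-t|\xi|^2)}\Big|\les_\phi\big((N^2|t|)^{-1/2}+|t|^{1/2}\big)^d.
\]
\end{lem}

\begin{proof}
The functions $e^{i|y|^2/4\tau}\check\phi(y)$ with $|\tau|\ge1$ form a bounded set in $\cS(\R^d)$. The explicit formula for the Euclidean propagator therefore gives $|e^{i\tau\De}\check\phi(y)|\les|\tau|^{-d/2}\jp{y/\tau}^{-d-1}$. By Poisson summation over the periods $y$ of $\T^d$, the quantity to be estimated is
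\[
\les(N^2|t|)^{-d/2}\sum_y\Big\langle\frac{x+y}{Nt}\Big\rangle^{-d-1}\les(N^2|t|)^{-d/2}(1+N|t|)^d.\qedhere
\]
\end{proof}

\subsection{The equation on $\R^d$}

In the defocusing case we call every $\phi\in\dot H^1(\R^d)$ \emph{admissible}. In the focusing case we require $d\ge4$, $\norm{\na\phi}_{L^2}<\norm{\na W}_{L^2}$ and $E(\phi)<E(W)$.

\begin{prop}[\cite{CKSTT,RV,Visan,KV10,Dodson}]\label{prop:Rd}
For admissible $\phi$, the equation $iV_t+\De V=\pm|V|^aV$ has a global Duhamel solution $V\in C^0\dot H^1\cap L^q(\R\times\R^d)$ with $V(0)=\phi$. Its energy is constant, and $G(s):=e^{-is\De}V(s)$ converges in $\dot H^1$ as $s\to\pm\infty$.
\end{prop}

A nonzero admissible $\phi$ has positive energy; in the focusing case this follows from the sharp Sobolev inequality. Conservation of energy then keeps $\norm{V(s)}_{\dot H^1}$ away from zero. Hence
\begin{equation}\label{eq:G}
\text{if }\phi\ne0,\text{ then }G([-\infty,0])\text{ is a compact subset of }\dot H^1\setminus\{0\}.
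\end{equation}

\begin{lem}\label{lem:uniq}
Let $-\infty<s<0$. If $v\in L^q([s,0]\times\R^d)$ satisfies Duhamel's formula in $\cS'$ on $[s,0]$ with $v(0)=\phi$, then $v=V$ on $[s,0]$.
\end{lem}

\begin{proof}
Both $\cN(v)$ and $\cN(V)$ lie in $L^2_{t,x}\subset L^1L^2$. By the Euclidean Strichartz estimates, $v-V\in L^\rho_{t,x}$ with $\rho=\frac{2(d+2)}d$. On a subinterval at whose right endpoint $v=V$, they also give
\[
\norm{v-V}_{L^\rho}\les\norm{\cN(v)-\cN(V)}_{L^{\rho'}}\les(\norm v_{L^q}+\norm V_{L^q})^a\norm{v-V}_{L^\rho}.
\]
Divide $[s,0]$ into finitely many intervals on which the $L^q$ norms are small.
\end{proof}

\subsection{Energy trapping}

The next lemma is the standard variational argument of \cite{KM,Yue}.

\begin{lem}\label{lem:trap}
Under the hypotheses of either theorem, $u$ is bounded in $H^1$ on its lifespan. In the focusing case, $\sup_t\norm{u(t)}_*<\norm{\na W}_{L^2}$, and $E_{c_0}(f)\ge0$ whenever $\norm f_*\le\norm{\na W}_{L^2}$.
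\end{lem}

\begin{proof}
The defocusing case follows from the conservation laws. In the focusing case let $y_W=\norm{\na W}_{L^2}^2=\norm W_{L^{2^*}}^{2^*}$. By \eqref{eq:Sob},
\[
E_{c_0}(f)\ge\Phi(\norm f_*^2),\qquad\Phi(y)=\frac y2-\frac{y_W}{2^*}\Big(\frac y{y_W}\Big)^{2^*/2}.
\]
On $[0,y_W]$ the function $\Phi$ increases strictly from $0$ to $E(W)$. Since $E_{c_0}$ is conserved and $\norm{u(t)}_*$ is continuous, $\norm{u(t)}_*^2\le\Phi^{-1}(E_{c_0}(u_0))<y_W$ for all $t$.
\end{proof}

\section{Frames and weak limits}\label{sec:frames}

In this section $u$ is a solution on $[0,T^*)$, $T^*<\infty$, that satisfies the hypotheses of one of the two theorems. A \emph{frame} is a sequence $(N_j,t_j,x_j)\in2^\N\times[0,T^*)\times\T^d$ with $N_j\to\infty$ and $t_j\to T^*$. The \emph{rescaling} of $f:\T^d\to\C$ is the periodic function $N_j^{1-d/2}f(x_j+N_j^{-1}x)$ on $\R^d$. We set
\[
v_j(s,x)=N_j^{1-d/2}u(t_j+N_j^{-2}s,x_j+N_j^{-1}x),\qquad G_j(s)=e^{-is\De}v_j(s).
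\]
On periodic distributions the Euclidean and periodic propagators agree. Thus $v_j$ solves the equation on $\R^d$, and $G_j(s)$ is the rescaling of $e^{i(t_j-t)\De}u(t)$ with $t=t_j+N_j^{-2}s$.

Rescaling preserves the norms $\norm{\na f}_{L^2_x}$, $\norm f_{L^{2^*}_x}$ and $\norm f_{L^q_{t,x}}$, taken over a period cell. The cells $\Omega_j$ centered at the origin exhaust $\R^d$. Consequently the rescalings of a bounded sequence in $H^1(\T^d)$ have a subsequence that converges in $\cS'$ to an element of $\dot H^1(\R^d)$.

\begin{lem}\label{lem:limit}
Along a subsequence, $v_j$ converges in $C^0([s,0];L^{1+a}_{\mathrm{loc}})$, for every $s<0$, to some $v\in L^\infty((-\infty,0];\dot H^1)$. The limit satisfies Duhamel's formula in $\cS'$. If $0\ge s_j\to s>-\infty$, then $G_j(s_j)\to e^{-is\De}v(s)$ in $\cS'$.
\end{lem}

\begin{proof}
On each ball, $v_j$ is bounded in $L^\infty H^1$ and, by the equation, $\partial_sv_j$ is bounded in $L^\infty H^{-1}$. Since $1+a<2^*$, the Rellich and Arzel\`a--Ascoli theorems give the convergence. The bound on $v$ follows by lower semicontinuity. In particular $\cN(v_j)\to\cN(v)$ in $C^0([s,0];L^1_{\mathrm{loc}})$.

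The $L^1$ norms of $v_j(s)$ and $\cN(v_j(s))$ on unit balls are bounded uniformly in $j$, in $s$ and in the center. So both sequences converge when tested against Schwartz functions, uniformly on bounded subsets of $\cS$ and locally uniformly in $s$. Testing against $e^{is\De}\varphi$ with $\varphi\in\cS$ proves the remaining assertions.
\end{proof}

The following decomposition of the energy is of the kind used in \cite{Yue,CW}.

\begin{lem}\label{lem:adm}
The function $\phi=v(0)$ is admissible.
\end{lem}

\begin{proof}
Only the focusing case needs a proof. Take $\phi_j=\psi(|x|/\sqrt{N_j})\phi$, which is supported in $\Omega_j$ for large $j$. Then $\phi_j\to\phi$ in $\dot H^1$ and $\norm{\phi_j}_{L^2}\les\sqrt{N_j}$. Let $f_j$ be the function on $\T^d$ whose rescaling equals $\phi_j$ on $\Omega_j$, so that $\norm{f_j}_{L^2}=N_j^{-1}\norm{\phi_j}_{L^2}\to0$. Put $r_j=u(t_j)-f_j$.

Along a subsequence, $\chi_{\Omega_j}\na v_j(0)\rightharpoonup\na\phi$ in $L^2$ and $v_j(0)\to\phi$ almost everywhere. Expanding the square and using the Brezis--Lieb lemma \cite{BL}, we get
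\begin{align*}
\norm{u(t_j)}_*^2&=\norm{\na\phi}_{L^2}^2+\norm{r_j}_*^2+o(1),\\
\norm{u(t_j)}_{L^{2^*}}^{2^*}&=\norm\phi_{L^{2^*}}^{2^*}+\norm{r_j}_{L^{2^*}}^{2^*}+o(1).
\end{align*}
By Lemma \ref{lem:trap}, the first identity gives $\norm{\na\phi}_{L^2}<\norm{\na W}_{L^2}$, and $E_{c_0}(r_j)\ge0$ for large $j$. The two identities together give $E_{c_0}(u_0)=E(\phi)+E_{c_0}(r_j)+o(1)$. Hence $E(\phi)\le E_{c_0}(u_0)<E(W)$.
\end{proof}

\section{The nonlinear estimate and an inverse inequality}\label{sec:nonlinear}

We fix the exponents
\[
\s=\frac1{4(d+1)},\qquad p=\frac{d+2}{\frac d2-\s},\qquad r=\frac{d+2}{2+2\s}.
\]
They satisfy $\s_p=\s$, $\frac2p+\frac1r=1$, $\frac{2(d+2)}d<p<q$ and $r>2$. From now on $\gamma=\gamma(p)$, and $I$ denotes a short interval.

\subsection{An inverse Strichartz inequality}

The proof below is Hedberg's pointwise argument \cite{Hedberg}; see \cite{GMO} for the analogous refinement of the Sobolev inequality.

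\begin{lem}\label{lem:inv}
Let $u\in Y^1(I)$, $N_0\in2^\N$ and $\beta=\sup_{N>N_0}N^{1-d/2}\norm{u_N}_\infty$. Then
\begin{equation}\label{eq:inv}
\norm u_q\les(N_0^2|I|)^{1/q}\norm u_{L^\infty H^1}+\beta^{1-p/q}\norm u_{Y^1}^{p/q}.
\end{equation}
In particular, $\norm u_q\les\norm u_{Y^1}$.
\end{lem}

\begin{proof}
The Bernstein and Sobolev inequalities bound $P_{\le N_0}u$ by the first term. Let $F=\sup_NN^{1-\s}|u_N|$. By \eqref{eq:S1}, $\norm F_p^p\les\sum_N\norm{u_N}_{Y^1}^p\les\norm u_{Y^1}^p$. At each point,
\[
\sum_{N>N_0}|u_N|\le\sum_N\min\{\beta N^{\frac d2-1},FN^{\s-1}\}\les\beta^{1-p/q}F^{p/q},
\]
because $(\frac d2-1)/(\frac d2-\s)=p/q$. Taking the $L^q$ norm proves \eqref{eq:inv}. For the last assertion take $N_0=1$ and note that $\beta\les\norm u_{L^\infty H^1}$.
\end{proof}

\subsection{Rough potentials}

For $h=(h_0,h')\in\R\times\R^d$, write $|h|=|h_0|^{1/2}+|h'|$ and $\tau_hA(t,x)=A(t-h_0,x-h')$. We measure potentials on $\R\times\T^d$ by
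\[
\norm A_X=\norm A_r+\sup_{h\ne0}|h|^{-2\s}\norm{\tau_hA-A}_r.
\]
For $R\in2^\N$, let $A_{\le R}$ be given by the spacetime multiplier $\psi(\tau/R^2)\psi(|\xi|/R)$. Put $A_1=A_{\le1}$ and $A_R=A_{\le R}-A_{\le R/2}$ for $R\ge2$. Then $A=\sum_RA_R$ in $L^r$. For $R\ge2$, the kernel defining $A_R$ is a parabolic dilate of a Schwartz function of mean zero. This and Bernstein's inequality give
\begin{equation}\label{eq:AR}
\norm{A_R}_r\les R^{-2\s}\norm A_X,\qquad\norm{A_R}_\infty\les R^2\norm A_X.
\end{equation}
The bounds \eqref{eq:AR} are not summable against two waves of high frequency. The next lemma supplies the missing decay.

\begin{lem}\label{lem:gain}
There is $\delta>0$ with the following property. Let $N\ge8dR$ and $z,w\in Y^0(I)$, where $w$ has frequencies in $\{N/2\le|\xi|\le2N\}$. Let $z_{[N]}$ be the sharp projection of $z$ to $\{N/4\le|\xi|\le4N\}$. Then
\[
\Big|\int A_Rz^*\ol w\Big|\les\Big(\frac1R+\frac RN\Big)^\delta\norm A_X\norm{z_{[N]}}_{Y^0}\norm w_{Y^0}.
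\]
\end{lem}

\begin{proof}
Since $A_R$ has spatial frequencies $|\xi|\le2R$, we may assume $z=z_{[N]}$. Let $\Lambda=R^{3/2}N^{1/2}\ge R^2$ and
\[
Qf=\int_\R\check\psi(h)\,U_{h/\Lambda}f\,dh,
\]
where $\check\psi$ has Fourier transform $\psi$, so that $\int\check\psi=1$. The spacetime Fourier transform of $Qf$ is supported in $|\tau+|\xi|^2|\le2\Lambda$.

Tile frequency space by cubes $C$ of side $R$, and keep those that meet $\{N/4\le|\xi|\le4N\}$. Cut them into the sets
\[
S=\{\xi\in C\cap\Gamma:k\Lambda\le|\xi|^2<(k+1)\Lambda\},\qquad k=0,1,2,\dots.
\]
On each cube, some coordinate of $\xi$ has a fixed sign and size $\gtrsim N$. A lattice line in that direction meets $S$ in $O(1+\Lambda/N)$ points. Therefore $\#S\les R^d(R^{-1}+(R/N)^{1/2})$. We also have $\norm{\Pi_Sf}_\infty\les(\#S)^{1/2}\norm{\Pi_Sf}_{Y^0}$. Lemma \ref{lem:Str} and Minkowski's inequality now give
\begin{align}
\norm{\Pi_Cf}_p+\norm{Q\Pi_Cf}_p&\les R^\s\norm{\Pi_Cf}_{Y^0},\label{eq:Q1}\\
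\norm{(1-Q)\Pi_Cf}_p&\les R^\s(R/N)^{\frac1{2p}}\norm{\Pi_Cf}_{Y^0},\label{eq:Q2}\\
\norm{Q\Pi_Sf}_p&\les R^\s\big(R^{-1}+(R/N)^{1/2}\big)^{\gamma/2}\norm{\Pi_Sf}_{Y^0}.\label{eq:Q3}
\end{align}
Write
\[
z^*\ol w=((1-Q)z)^*\,\ol w+(Qz)^*\,\ol{(1-Q)w}+(Qz)^*\,\ol{Qw},
\]
and integrate against $A_R$. A frequency $\xi$ of $z$ interacts with a frequency $\xi'$ of $w$ only if $|\xi'\mp\xi|\le2R$, where the upper sign corresponds to $z^*=z$. So each cube interacts with $O(1)$ cubes. In the last term, the time frequencies also force $||\xi'|^2\mp|\xi|^2|\le6\Lambda$. For either sign this implies $||\xi'|^2-|\xi|^2|\le6\Lambda$, so in that term each set $S$ interacts with $O(1)$ such sets.

Decompose the first two terms into cubes and the last one into the sets $S$. Apply H\"older's inequality with exponents $(r,p,p)$, then \eqref{eq:AR}--\eqref{eq:Q3}, and sum by Cauchy--Schwarz. This proves the lemma with $\delta=\min\{\frac1{2p},\frac\gamma2\}$.
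\end{proof}

\begin{prop}\label{prop:pot}
For $A\in X$ and $z\in Y^0(I)$,
\begin{equation}\label{eq:pot}
\norm{Az^*}_{(Y^0)'}\les\norm A_X\norm z_{Y^0}.
\end{equation}
If $w\in Y^0(I)$ has frequencies in $\{N/2\le|\xi|\le2N\}$, then for every $L\ge8d$,
\begin{equation}\label{eq:pot2}
\Big|\int Az^*\ol w\Big|\les\norm A_X\norm z_{Y^0}\Big((L^2|I|+L^{-\delta})\norm w_{Y^0}+L^{2\s}N^{-\s}\norm w_p\Big).
\end{equation}
\end{prop}

\begin{proof}
If $w$ has finitely many frequencies, then $z^*\ol w\in L^{r'}$, so we may expand $A=\sum_RA_R$. If these frequencies satisfy $|\xi|\le2N$, then H\"older's inequality, \eqref{eq:AR} and \eqref{eq:S1} give
\begin{equation}\label{eq:crude}
\Big|\int A_Rz^*\ol w\Big|\les R^{-2\s}\norm A_X\norm w_p\sum_{N'\le8\max\{R,N\}}(N')^\s\norm{z_{N'}}_{Y^0}.
\end{equation}
For \eqref{eq:pot}, write $w=\sum_Nw_N$. Use Lemma \ref{lem:gain} when $R\le N/8d$, and \eqref{eq:crude} with \eqref{eq:S1} otherwise. After summing in $R$, we find that $|\int Az^*\ol w|$ is at most a constant times
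\[
\norm A_X\Big(\sum_N\norm{z_{[N]}}_{Y^0}\norm{w_N}_{Y^0}+\sum_{N,N'}\Big(\frac{\min\{N,N'\}}{\max\{N,N'\}}\Big)^\s\norm{z_{N'}}_{Y^0}\norm{w_N}_{Y^0}\Big).
\]
Cauchy--Schwarz and Schur's test bound this by $\norm A_X\norm z_{Y^0}\norm w_{Y^0}$.

The three terms in \eqref{eq:pot2} come from three ranges of $R$. For $R\le L$, use the $L^\infty$ bound in \eqref{eq:AR}, with $z$ and $w$ in $L^\infty L^2$. For $L<R\le N/L$, use Lemma \ref{lem:gain}. For $R>N/L$, use \eqref{eq:crude}, in which the sum is $O((LR)^\s\norm z_{Y^0})$.
\end{proof}

\subsection{The nonlinearity}

\begin{lem}\label{lem:coef}
Let $H:\C\to\C$ be positively homogeneous of degree $a$ and $C^1$ away from the origin. For $u\in Y^1(I)$,
\[
\norm{H(u)}_X\les\omega(u):=\norm u_q^{3a/4}\norm u_{Y^1}^{a/4}.
\]
\end{lem}

\begin{proof}
Let $m=\frac{2(d+1)}{d-2}$. Then $m>\frac{2(d+2)}d$ and $\s_m=1-\frac1m$, so \eqref{eq:S1} gives $\norm{u_N}_m\les N^{-1/m}\norm u_{Y^1}$. We have
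\[
\tau_hu_N-u_N=(e^{-ih_0\De-h'\cdot\na}-1)U_{h_0}u_N+(U_{h_0}u_N-u_N).
\]
When $N|h|\le1$, the multiplier in the first term is $O(N|h|)$ on the frequency support. Hence \eqref{eq:S1} and \eqref{eq:S3} yield, for all $N$ and $h$,
\[
\norm{\tau_hu_N-u_N}_m\les N^{-1/m}\min\{1,N|h|\}^{2/m}\norm u_{Y^1}.
\]
Summing in $N$ gives $\norm{\tau_hu-u}_m\les|h|^{1/m}\norm u_{Y^1}$, and likewise $\norm u_m\les\norm u_{Y^1}$.

Since $a/4\le\min\{1,a\}$, homogeneity and the mean value theorem give
\[
|H(\zeta)-H(\zeta')|\les|\zeta-\zeta'|^{a/4}(|\zeta|+|\zeta'|)^{3a/4}.
\]
Our exponents satisfy $\frac a{4m}+\frac{3a}{4q}=\frac1r$ and $\frac a{4m}=2\s$. By H\"older's inequality,
\[
\norm{\tau_hH(u)-H(u)}_r\les\norm{\tau_hu-u}_m^{a/4}\norm u_q^{3a/4}\les|h|^{2\s}\omega(u).
\]
In the same way, $\norm{H(u)}_r\les\omega(u)$.
\end{proof}

For almost every $t$ we have $u(t)\in H^1\cap L^{2a}$, so the chain rule applies:
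\begin{equation}\label{eq:chain}
\cN(u)=\pm|u|^a\cdot u,\qquad\na\cN(u)=\partial_\zeta\cN(u)\,\na u+\partial_{\ol\zeta}\cN(u)\,\ol{\na u}.
\end{equation}
All three coefficients are covered by Lemma \ref{lem:coef}. With \eqref{eq:dual} and \eqref{eq:pot} we conclude that
\begin{equation}\label{eq:nonlin}
\norm{\cN(u)}_{(Y^{-1})'}\les\norm u_q^{3a/4}\norm u_{Y^1}^{1+a/4}.
\end{equation}

\begin{prop}\label{prop:control}
For every $M>0$ there is $\eta>0$ with the following properties. Let $u$ be a solution with maximal forward lifespan $[0,T^*)$ and $\norm u_{L^\infty H^1}\le M$.
\begin{enumerate}
\item If $\ol I\subset[0,T^*)$ and $\norm u_{L^q(I)}\le\eta$, then $\norm u_{Y^1(I)}\les M$.
\item If $T^*<\infty$, then $\norm u_{L^q([0,T^*))}=\infty$.
\end{enumerate}
\end{prop}

\begin{proof}
By \eqref{eq:Duh} and \eqref{eq:nonlin}, every short interval $J\subset I$ satisfies
\begin{equation}\label{eq:boot}
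\norm u_{Y^1(J)}\le CM+C\norm u_{L^q(J)}^{3a/4}\norm u_{Y^1(J)}^{1+a/4}.
\end{equation}
Choose $\eta$ with $\eta^{3a/4}(4CM)^{1+a/4}\le M$. Then \eqref{eq:boot} improves the bound $\norm u_{Y^1(J)}\le4CM$ to $\norm u_{Y^1(J)}\le2CM$.

Since $\norm u_{Y^1(I)}$ is finite, \eqref{eq:boot} also gives the bound $2CM$ whenever $\norm u_{L^q(J)}$ is small enough. Divide $I$ into finitely many such intervals and join them one at a time. At each step the triangle inequality gives $4CM$, which improves to $2CM$. This proves (1).

Suppose that $T^*$ and $\norm u_{L^q([0,T^*))}$ are both finite. By (1) and lower semicontinuity, $u\in Y^1([t_0,T^*))$ for some $t_0<T^*$. Then $e^{-it\De}u(t)$ has finite $2$-variation in $H^1$ near $T^*$, so $u(t)$ converges in $H^1$ as $t\to T^*$. Proposition \ref{prop:LWP} extends $u$ past $T^*$, a contradiction.
\end{proof}

\section{Global well-posedness on $\T^d$}\label{sec:GWP}

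\subsection{The Duhamel integral over the distant past}

The next lemma says that, before the waves have had time to refocus, the nonlinearity cannot create a concentration at frequency $N$ after a delay much longer than $N^{-2}$.

\begin{lem}\label{lem:tail}
There is $\nu>0$ with the following property. Let $u\in Y^1(I)$, $N\ge2$ and $0<\kappa\le1$. Suppose that $(\kappa N^2)^{-1}\le t_*-t\le\kappa$ for all $t\in I$. Then
\[
N^{1-d/2}\Big\|P_N\int_Ie^{i(t_*-t)\De}\cN(u(t))\,dt\Big\|_{L^\infty(\T^d)}\les\kappa^\nu\norm u_{Y^1(I)}^{1+a}.
\]
\end{lem}

\begin{proof}
Let $\phi_l(\xi)=\Psi(\xi)\xi_l/|\xi|^2$, so that $\Psi(\xi/N)=N^{-1}\sum_{l=1}^d\phi_l(\xi/N)\xi_l$. Including the factor $N^{1-d/2}$, the value of the function at a point $x_*$ is a fixed multiple of
\[
\sum_{l=1}^d\int\partial_l\cN(u)\,\ol{w_l},\qquad w_l=\chi_I(t)N^{-d/2}\sum_{\xi\in\Gamma}\phi_l(\xi/N)e^{i((x-x_*)\cdot\xi-(t-t_*)|\xi|^2)}.
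\]
We have $\norm{w_l}_{Y^0}\les1$, and Lemma \ref{lem:kernel} gives $N^{-d/2}\norm{w_l}_\infty\les\kappa^{d/2}$. Thus $N^{-\s}\norm{w_l}_p\les\kappa^{\gamma d/2}$ by \eqref{eq:S2}. Also $|I|\le\kappa$. By \eqref{eq:chain}, \eqref{eq:pot2} and Lemmas \ref{lem:inv} and \ref{lem:coef}, the sum is
\[
\les\big(L^2\kappa+L^{-\delta}+L^{2\s}\kappa^{\gamma d/2}\big)\norm u_{Y^1}^{1+a}.
\]
Take $L=8d\,\kappa^{-\gamma/4}$.
\end{proof}

\subsection{Concentration}

\begin{lem}\label{lem:conc}
In the setting of Proposition \ref{prop:control} there is $c=c(M)>0$ such that the following holds. If $\ol I\subset[0,T^*)$, $|I|\le c$ and $\norm u_{L^q(I)}=\eta$, then there are $N\ge2$ and $(t,x)\in I\times\T^d$ with
\[
N^2|I|\ge c,\qquad|P_Nu(t,x)|\ge cN^{d/2-1}.
\]
\end{lem}

\begin{proof}
Choose $c_1=c_1(M)$ so that the first term of \eqref{eq:inv}, with its implicit constant, is at most $\eta/2$ whenever $N_0^2|I|\le c_1$. For $|I|\le c_1$, let $N_0$ be the largest dyadic number with this property. Since $\norm u_{Y^1(I)}\les M$, \eqref{eq:inv} gives $\beta\gtrsim_M1$. Finally, every $N>N_0$ satisfies $N^2|I|>c_1$.
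\end{proof}

\subsection{Proof of Theorems \ref{thm:defoc} and \ref{thm:foc}}

By time reversal it suffices to consider positive times. Suppose that the maximal forward lifespan $[0,T^*)$ is finite. By Lemma \ref{lem:trap}, $\norm u_{L^\infty H^1}\le M$ for some $M$. By Proposition \ref{prop:control} there are times $T_0<T_1<\cdots$ tending to $T^*$, with $T^*-T_0\le1$, such that the intervals $I_j=[T_j,T_{j+1})$ satisfy
\begin{equation}\label{eq:Ij}
\norm u_{L^q(I_j)}=\eta,\qquad\norm u_{Y^1(I_j)}\les M.
\end{equation}
We never relabel these intervals when passing to subsequences.

\medskip
\emph{Step 1: double counting.} For $n\le j$ let
\[
\alpha_{n,j}=\norm{e^{i(t-T_n)\De}u(T_n)}_{L^q(I_j)}^q.
\]
By Lemma \ref{lem:inv} there is $B=B(M)>0$ such that $\sum_{j\ge n}\alpha_{n,j}\le B$ for every $n$. Hence $\sum_{j<J}\sum_{n\le j}\alpha_{n,j}\le BJ$ for every $J$. It follows that
\begin{equation}\label{eq:good}
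\sum_{k=0}^j\alpha_{j-k,j}\le2B
\end{equation}
for infinitely many $j$. From now on we consider only such $j$.

\medskip
\emph{Step 2: the Euclidean solution.} Since $|I_j|\to0$, Lemma \ref{lem:conc} provides a frame $(N_j,t_j,x_j)$ with $t_j\in I_j$, $N_j^2|I_j|\ge c$ and $|\dot P_1v_j(0,0)|\ge c$. We use the notation of Section \ref{sec:frames}. Pass to a subsequence along which Lemma \ref{lem:limit} holds and the intervals $N_j^2(I_j-t_j)$ all contain a fixed interval $I_*$, equal to $(0,c/2)$ or $(-c/2,0)$.

Then $|\dot P_1v(0,0)|\ge c$, so $\phi=v(0)$ is nonzero. It is admissible by Lemma \ref{lem:adm}. Let $V$ and $G$ be as in Proposition \ref{prop:Rd}. The map $f\mapsto\norm{e^{it\De}f}_{L^q(I_*\times\R^d)}$ is a norm on $\dot H^1$, and it is continuous by the Euclidean Strichartz estimate. So \eqref{eq:G} gives
\begin{equation}\label{eq:eps}
\ep:=\min_{s\in[-\infty,0]}\norm{e^{it\De}G(s)}_{L^q(I_*\times\R^d)}^q>0.
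\end{equation}

\medskip
\emph{Step 3: a small free evolution.} Fix an integer $k_0\ge4B/\ep$. By \eqref{eq:good}, for each large $j$ some $k<k_0$ satisfies $\alpha_{j-k,j}\le\ep/2$. Along a further subsequence, $k$ does not depend on $j$, and
\[
s_j:=N_j^2(T_{j-k}-t_j)\to s_*\in[-\infty,0],\qquad G_j(s_j)\to g\in\dot H^1\quad\text{in }\cS'.
\]
In the rescaled coordinates, $e^{i(t-T_{j-k})\De}u(T_{j-k})$ becomes $e^{it\De}G_j(s_j)$, which converges to $e^{it\De}g$ in distributions. By weak lower semicontinuity,
\begin{equation}\label{eq:small}
\norm{e^{it\De}g}_{L^q(I_*\times\R^d)}^q\le\liminf_j\alpha_{j-k,j}\le\ep/2.
\end{equation}

\medskip
\emph{Step 4: identification of $g$.} We show that $g=G(s_*)$, which makes \eqref{eq:small} contradict \eqref{eq:eps}. The interval $[T_{j-k},t_j)$ is covered by $k+1$ of the intervals in \eqref{eq:Ij}. By Fatou's lemma, $v\in L^q((s_*,0)\times\R^d)$. By Lemma \ref{lem:uniq}, $v(s)=V(s)$ for every finite $s\in[s_*,0]$. If $s_*$ is finite, Lemma \ref{lem:limit} now gives $g=G(s_*)$.

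Suppose that $s_*=-\infty$. Fix $K\in2^\Z$ and $s<-K^{-2}$. For large $j$, the difference $G_j(s)-G_j(s_j)$ is the rescaling of
\[
-i\int_{J_j}e^{i(t_j-t)\De}\cN(u(t))\,dt,\qquad J_j=[T_{j-k},t_j+N_j^{-2}s),
\]
and $\norm u_{Y^1(J_j)}\les(k+1)M$ by \eqref{eq:Ij}. Since $t_j-T_{j-k}\to0$, Lemma \ref{lem:tail} applies for large $j$ with $N=KN_j$, $t_*=t_j$ and $\kappa=(K^2|s|)^{-1}$. It gives
\[
\norm{\dot P_K(G_j(s)-G_j(s_j))}_{L^\infty(\R^d)}\les_{k,K,M}|s|^{-\nu}.
\]
Letting $j\to\infty$, we obtain the same bound for $\dot P_K(G(s)-g)$. Letting $s\to-\infty$, we get $\dot P_K(G(-\infty)-g)=0$. This holds for every $K$, so $g=G(-\infty)$. The contradiction shows that $T^*=\infty$. \qed

\appendix

\section{Local well-posedness}\label{app}

For completeness we derive Proposition \ref{prop:LWP} from \eqref{eq:pot} and Lemmas \ref{lem:inv} and \ref{lem:coef}, which do not depend on it. Contraction in a weaker metric is Kato's device \cite{Kato}, used on tori in \cite{Luo}. For proofs of conservation laws without smooth approximate solutions, see \cite{Ozawa}. By time reversal we may work on $I=[0,T)$.

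For $H$ as in Lemma \ref{lem:coef}, the estimates \eqref{eq:pot} and \eqref{eq:dual} give
\begin{equation}\label{eq:A1}
\norm{H(u)z^*}_{(Y^0)'}\les\min\big\{\omega(u)\norm z_{Y^0},\ T^{1/2}\norm{H(u)}_2\norm z_\infty\big\}.
\end{equation}
Here $\norm{H(u)}_2\les\norm u_q^a$, because $q/a>2$. The fundamental theorem of calculus then yields
\begin{equation}\label{eq:A2}
\norm{\cN(u)-\cN(u')}_{(Y^0)'}\les\sup_{0\le\lambda\le1}\omega(\lambda u+(1-\lambda)u')\,\norm{u-u'}_{Y^0}.
\end{equation}

\emph{Existence and uniqueness.} Let $M\ge1$ and $\norm{u_0}_{H^1}<M$. Take $\ep\in(0,1)$ small depending on $M$, and then $N$ with $\norm{(1-P_{\le N})u_0}_{H^1}<\ep$. These conditions persist near $u_0$. Put $\ell=e^{it\De}u_0$. The ball $\{u:\norm{u-\ell}_{Y^1(I)}\le\ep\}$ is complete in the metric of $Y^0$, by lower semicontinuity.

Let $T$ be small depending on $M$, $N$ and $\ep$. Every $u$ in the ball then satisfies $\norm{u-P_{\le N}\ell}_{Y^1}+\norm u_q\les\ep$, so $\omega(u)\les\ep^{3a/4}M^{a/4}$. In \eqref{eq:chain}, split the linear factor according to $u=(u-P_{\le N}\ell)+P_{\le N}\ell$. The two bounds in \eqref{eq:A1} give
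\[
\norm{K^+\cN(u)}_{Y^1}\les\ep^{3a/4}M^{a/4}\ep+T^{1/2}N^{d/2}M.
\]
Thus $u\mapsto\ell+K^+\cN(u)$ maps the ball to itself, and by \eqref{eq:A2} it is a contraction. The fixed point lies in $Y^1$ and has continuous Fourier coefficients, so it lies in $C^0H^1$. Any two solutions have small $L^q$ norms on sufficiently short intervals, so \eqref{eq:A2} also gives uniqueness.

\emph{Continuity.} Let $u^n$ be bounded in $Y^1$ and converge to $u$ in $Y^0$. Then $H(u^n)\to H(u)$ in $L^2$, since the sequence converges in measure and is bounded in $L^{q/a}$. Hence $(H(u^n)-H(u))z^*\to0$ in $(Y^0)'$ if $z\in Y^0$ has finitely many frequencies. By \eqref{eq:A1} and density, this holds for every $z\in Y^0$. From \eqref{eq:chain} we obtain
\begin{equation}\label{eq:A3}
\norm{\cN(u^n)-\cN(u)}_{(Y^{-1})'}\les\omega(u^n)\norm{u^n-u}_{Y^1}+o(1).
\end{equation}
If the data of the solutions constructed above converge in $H^1$, then the solutions converge in $Y^0$ by \eqref{eq:A2}. Since $\omega(u^n)$ is small, they converge in $Y^1$ by \eqref{eq:A3}.

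\emph{Conservation laws.} The $L^2$ norm is constant because $u\in C^0H^1\cap C^1H^{-1}$. For the energy, let $P=P_{\le N}$ and $e_N=\cN(Pu)-P\cN(u)$. The equation for $Pu$ gives
\[
|E(Pu(T))-E(Pu(0))|\le\Big|\int e_N\,\ol{\De Pu}\Big|+\norm{e_N}_2\norm{\cN(u)}_2.
\]
As $N\to\infty$ we have $Pu\to u$ in $Y^1$, hence in $L^q$, so $\norm{e_N}_2\to0$. The first term on the right is
\[
\les\norm{\cN(Pu)-\cN(u)}_{(Y^{-1})'}\norm u_{Y^1}+\norm{\cN(u)}_{(Y^{-1})'}\norm{(1-P)u}_{Y^1},
\]
which tends to zero by \eqref{eq:A3} and \eqref{eq:nonlin}. Therefore $E(u(T))=E(u(0))$. \qed

\begin{thebibliography}{99}

\bibitem{B93} J.~Bourgain, \emph{Fourier transform restriction phenomena for certain lattice subsets and applications to nonlinear evolution equations. I}, Geom. Funct. Anal. 3 (1993), 107--156.

\bibitem{B99} J.~Bourgain, \emph{Global wellposedness of defocusing critical nonlinear Schr\"odinger equation in the radial case}, J. Amer. Math. Soc. 12 (1999), 145--171.

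\bibitem{BD} J.~Bourgain and C.~Demeter, \emph{The proof of the $l^2$ decoupling conjecture}, Ann. of Math. 182 (2015), 351--389.

\bibitem{BL} H.~Brezis and E.~Lieb, \emph{A relation between pointwise convergence of functions and convergence of functionals}, Proc. Amer. Math. Soc. 88 (1983), 486--490.

\bibitem{CW} M.~Chen and H.~Wang, \emph{Global well-posedness for the energy-critical focusing NLS on $\T^3$}, arXiv:2611.07740.

\bibitem{CKSTT} J.~Colliander, M.~Keel, G.~Staffilani, H.~Takaoka and T.~Tao, \emph{Global well-posedness and scattering for the energy-critical nonlinear Schr\"odinger equation in $\R^3$}, Ann. of Math. 167 (2008), 767--865.

\bibitem{Dodson} B.~Dodson, \emph{Global well-posedness and scattering for the focusing, cubic Schr\"odinger equation in dimension $d=4$}, Ann. Sci. \'Ec. Norm. Sup\'er. 52 (2019), 139--180.

\bibitem{GMO} P.~G\'erard, Y.~Meyer and F.~Oru, \emph{In\'egalit\'es de Sobolev pr\'ecis\'ees}, S\'eminaire sur les \'Equations aux D\'eriv\'ees Partielles 1996--1997, Exp. IV, \'Ecole Polytechnique.

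\bibitem{HHK} M.~Hadac, S.~Herr and H.~Koch, \emph{Well-posedness and scattering for the KP-II equation in a critical space}, Ann. Inst. H. Poincar\'e C Anal. Non Lin\'eaire 26 (2009), 917--941; erratum, 27 (2010), 971--972.

\bibitem{HV} E.~Hebey and M.~Vaugon, \emph{Meilleures constantes dans le th\'eor\`eme d'inclusion de Sobolev}, Ann. Inst. H. Poincar\'e C Anal. Non Lin\'eaire 13 (1996), 57--93.

\bibitem{Hedberg} L.~I.~Hedberg, \emph{On certain convolution inequalities}, Proc. Amer. Math. Soc. 36 (1972), 505--510.

\bibitem{HTT} S.~Herr, D.~Tataru and N.~Tzvetkov, \emph{Global well-posedness of the energy-critical nonlinear Schr\"odinger equation with small initial data in $H^1(\T^3)$}, Duke Math. J. 159 (2011), 329--349.

\bibitem{IP} A.~D.~Ionescu and B.~Pausader, \emph{The energy-critical defocusing NLS on $\T^3$}, Duke Math. J. 161 (2012), 1581--1612.

\bibitem{Kato} T.~Kato, \emph{On nonlinear Schr\"odinger equations}, Ann. Inst. H. Poincar\'e Phys. Th\'eor. 46 (1987), 113--129.

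\bibitem{KM} C.~E.~Kenig and F.~Merle, \emph{Global well-posedness, scattering and blow-up for the energy-critical, focusing, non-linear Schr\"odinger equation in the radial case}, Invent. Math. 166 (2006), 645--675.

\bibitem{KV10} R.~Killip and M.~Vi\c{s}an, \emph{The focusing energy-critical nonlinear Schr\"odinger equation in dimensions five and higher}, Amer. J. Math. 132 (2010), 361--424.

\bibitem{KV16} R.~Killip and M.~Vi\c{s}an, \emph{Scale invariant Strichartz estimates on tori and applications}, Math. Res. Lett. 23 (2016), 445--472.

\bibitem{Kwak} B.~Kwak, \emph{Global well-posedness of the energy-critical nonlinear Schr\"odinger equations on $\T^d$}, arXiv:2411.18163.

\bibitem{KK} B.~Kwak and S.~Kwon, \emph{Critical local well-posedness of the nonlinear Schr\"odinger equation on the torus}, Ann. Inst. H. Poincar\'e C Anal. Non Lin\'eaire 43 (2026), 155--201.

\bibitem{Luo} Y.~Luo, \emph{Almost sure local well-posedness for the nonlinear Schr\"odinger equations on $\T^d$ with non-algebraic nonlinearity}, arXiv:2608.04643.

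\bibitem{Ozawa} T.~Ozawa, \emph{Remarks on proofs of conservation laws for nonlinear Schr\"odinger equations}, Calc. Var. Partial Differential Equations 25 (2006), 403--408.

\bibitem{RV} E.~Ryckman and M.~Vi\c{s}an, \emph{Global well-posedness and scattering for the defocusing energy-critical nonlinear Schr\"odinger equation in $\R^{1+4}$}, Amer. J. Math. 129 (2007), 1--60.

\bibitem{Strunk} N.~Strunk, \emph{Global well-posedness of the energy-critical defocusing NLS on rectangular tori in three dimensions}, arXiv:1411.7886.

\bibitem{SZ} Q.~Su and Z.~Zhao, \emph{Scattering below the ground state for the three-dimensional focusing energy-critical NLS}, arXiv:2609.30228.

\bibitem{Tao} T.~Tao, \emph{Global well-posedness and scattering for the higher-dimensional energy-critical nonlinear Schr\"odinger equation for radial data}, New York J. Math. 11 (2005), 57--80.

\bibitem{Visan} M.~Vi\c{s}an, \emph{The defocusing energy-critical nonlinear Schr\"odinger equation in higher dimensions}, Duke Math. J. 138 (2007), 281--374.

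\bibitem{Yue} H.~Yue, \emph{Global well-posedness for the energy-critical focusing nonlinear Schr\"odinger equation on $\T^4$}, J. Differential Equations 280 (2021), 754--804.

\end{thebibliography}

\end{document}
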